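\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,algorithm,algorithmic,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mye}{\mathrm{Mye}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\ns}{n_{\mathrm{soph}}}
\newcommand{\nn}{n_{\mathrm{naive}}}
\newcommand{\tv}{\tilde v}

\title{Optimally Robust Dynamic Auctions for Heterogeneous Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly auctions an item to $n$ buyers. Some are naive (myopic buyers or no-regret learners), the rest are sophisticated (lookahead buyers or no-policy-regret learners), and the seller does not know who is who. For all $\alpha+\beta<1$, we give a mechanism that earns an $\alpha$ fraction of the Myerson revenue of all $n$ buyers plus a $\beta$ fraction of the full surplus of the sophisticated ones. It needs a lookahead of $O(\sqrt n)$ rounds. We also show that $\alpha+\beta>1$ is impossible and that lookahead $\sqrt{\beta n}$ is necessary. The previous result had small constants and needed lookahead $\Theta(n)$.
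\end{abstract}

\section{Introduction}

A buyer who plans ahead will pay today for access to tomorrow's auction, and a seller can use this to collect nearly all of her surplus. A buyer who does not plan ahead will refuse, and is best served by a one-shot auction. A seller who faces both kinds has a dilemma, since any surplus left to the second buyer can be claimed by the first through imitation.

Agrawal, Daskalakis, Mirrokni and Sivan~\cite{ADMS18} studied this dilemma for one buyer. Agrawal, Balkanski, Mirrokni and Sivan~\cite{ABMS19} then showed that a constant fraction of the optimal revenue can be obtained from any mixture of $n$ buyers, provided that those who plan look $\Theta(n)$ rounds ahead. Their theorem leaves the following question.
\begin{center}
\emph{How much revenue does robustness cost, and how far ahead must the buyers look?}
\end{center}

\paragraph{The setting.}
We use the model of~\cite{ABMS19}. One item is offered in each of $T$ rounds. Values are independent across buyers and rounds, with a known common distribution $F$ of finite mean $\mu>0$. There are $\nn$ \emph{naive} buyers, who are myopic or have no regret. There are $\ns=n-\nn$ \emph{sophisticated} buyers, who look at least $k_0$ rounds ahead or have no policy regret. No equilibrium is assumed: myopic and lookahead buyers merely avoid dominated strategies.

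\paragraph{The benchmark.}
Let $\Mye(m)$ be the optimal one-shot revenue from $m$ buyers, and let $\Wel(m)$ be the expected maximum of $m$ values. Both vanish at $m=0$. Following~\cite{ABMS19}, we compare the per-round revenue with $\Mye(\nn)+\Wel(\ns)$.

\begin{definition}
A mechanism, which may depend on $F$, $n$ and $T$, is \textbf{$(\alpha,\beta)$-robust with lookahead $k_0$} if for every $F$ and every population its expected per-round revenue is at least $\alpha\Mye(\nn)+\beta\Wel(\ns)-o(1)$ as $T\to\infty$.
\end{definition}

\paragraph{Main result.}
We determine the optimal tradeoff and the optimal order of the lookahead, and attain both with one mechanism.
\begin{itemize}
\item If $\alpha+\beta\le1-\epsilon$, there is an $(\alpha,\beta)$-robust mechanism with lookahead $O(\sqrt n/\epsilon^3)$. Its guarantee even holds with $\Mye(n)$ in place of $\Mye(\nn)$ (Theorem~\ref{thm:main}).
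\item For every $n\ge1$ and any lookahead, $\alpha+\beta\le1$ is necessary (Theorem~\ref{thm:frontier}).
\item Lookahead $\sqrt{\beta n}$ is necessary. For first price auctions with reserves, lookahead $\beta n/2$ is necessary (Theorem~\ref{thm:lookahead}).
\end{itemize}
The impossibility results are for mechanisms that, like ours, have finitely many bids and outcomes.

The theorem of~\cite{ABMS19} is stated with $q^\dagger_m$, the mean of the top $1/m$ quantile of $F$, in place of $\Wel(m)$. It gives $\alpha<0.002$ and $\beta<1/4$. One of $m$ values lies in that quantile with probability at least $1-1/e$, so $\Wel(m)\ge(1-1/e)q^\dagger_m$. In their normalization we therefore obtain every pair with $\alpha+\frac e{e-1}\beta<1$, for example $(0.6,\,0.25)$ or $(0.38,\,0.38)$. Our claim of an exact tradeoff refers to $\Wel$, not to the proxy $q^\dagger$.

Our mechanism never pays a buyer and always offers a bid that costs nothing, so it is interim individually rational. Unlike the mechanism of~\cite{ABMS19}, it is not a first price auction, and losing buyers may pay. By Theorem~\ref{thm:lookahead}, sublinear lookahead requires leaving that format. We have not optimized the dependence on $\epsilon$ or the $o(1)$ term. In our analysis the latter becomes small only at horizons that may be exponential in $n$.

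\subsection{Overview of challenges and technical approach}

Buyers start as \emph{members}, who surrender most of their surplus. A member may quit and become an \emph{outsider}, who faces a truthful auction. There are three obstacles to losing no constant factor.

First, undominated play says little about how a member bids, because she may fear retaliation for any particular bid. We therefore make the revenue from members independent of their bids. The winner pays a first price charge, and all members share the shortfall from the revenue target. For the right charge, a truthful member breaks even against \emph{every} profile of opposing bids. A variable weight on the outsiders' information rent lets the two groups compete for the same item while keeping that rent in check.

Second, quitting is dominated only if staying among hostile opponents beats quitting among friendly ones. Over long windows we ensure this by giving members a dividend of free items, protected by a statistical audit. Over short windows we suspend quitters and hold raffles among the members. If each of $n$ members has one ticket for $\ell$ raffles, a typical raffle has at most $n/\ell$ opposing entrants. The $\ell$ raffles together are then worth about $\ell^2/n$ uncontested rounds. This is the source of $\sqrt n$.

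Third, a learner who exploits a passive opponent accumulates negative regret, which she can later spend on behavior that hurts the seller. To prevent this, the seller runs a no-regret algorithm over two payment rules that cost a truthful member the same. One rule secures the revenue, and the other caps the member's utility.

\subsection{Related work}

\paragraph{Heterogeneous and learning buyers.}
The closest work is~\cite{ABMS19}. From it we take the model, the use of epochs and buyer states, and the method of comparing worst-case utility in one state with best-case utility in another. For one buyer,~\cite{ADMS18} achieve $(\epsilon/2,1-\epsilon)$ with lookahead one and prove $\beta\le1-\alpha/2$. Revenue extraction from mean-based learners is studied in~\cite{BMSW18,CWWZ23}.

\paragraph{Utility guarantees.}
Mechanisms that guarantee a truthful agent her utility against arbitrary opponents appear in~\cite{Saf18,CLRT24}. They use transfers between agents, whereas our payments must be nonnegative. Our shortfall rule is a variant of the first price knockout auction of~\cite{MM92}; see also~\cite{CGK87}. Our second payment rule uses an entry fee that depends on opposing bids, in the spirit of~\cite{Yao15}.

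\paragraph{Audits and online control.}
Limiting the empirical distribution of reports goes back to~\cite{JS07}. Replacing an agent who fails a test by simulated reports is taken from~\cite{ET13}, and our test statistic is the sequential decomposition used in~\cite{CLRT24}. The weights on rent are updated by the drift-plus-penalty method~\cite{Nee10}.

\section{Preliminaries}

In round $t$, buyer $i$ sees her value $v_{i,t}\sim F$, and all buyers bid simultaneously. The seller chooses a possibly random allocation $x_{i,t}\in\{0,1\}$ with $\sum_ix_{i,t}\le1$, and payments $p_{i,t}\ge0$. Buyer $i$ gets utility $v_{i,t}x_{i,t}-p_{i,t}$. There is always a bid $\bot$ whose payment is zero. The public history contains all past bids, outcomes and random draws of the seller. A strategy may depend on this history and on the buyer's own values and coins so far. A mechanism is \emph{finite} if it has finitely many bids and finitely many possible histories.

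\subsection{Heterogeneous lookahead behavior}

A \emph{plan} at round $t$ is a strategy for the rounds from $t$ on. Its \emph{$k$-lookahead utility} is the expected total utility in rounds $t,\dots,\min(t+k,T)$, given the history, the current value and the opponents' strategies. A plan is \emph{dominated} if another plan is at least as good for every current value in the support of $F$ and all opponents' strategies, and is strictly better in some case.

In each round, a \emph{$k$-lookahead buyer} makes the first bid of some undominated plan. She may change plans between rounds. A \emph{myopic} buyer has $k=0$. Different buyers may have different $k$.

\subsection{Heterogeneous learning behavior}

An \emph{expert} is a fixed bidding strategy. Let $g_t(b)$ be a buyer's expected utility from bidding $b$ in round $t$, given the actual history, her value and the opposing bids. She is a \emph{no-regret learner} if $\E\sum_t(g_t(e_t)-g_t(b_t))\le o(T)$ uniformly over the opponents' strategies. Here $b_t$ is her bid and $e_t$ is the bid of any one expert in her class.

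She is a \emph{no-policy-regret learner} if following an expert from the first round would raise her expected total utility by at most $o(T)$. In this counterfactual the other buyers keep their strategies and react to her new bids. We need this condition only against the opponents she actually faces.

As in~\cite{ABMS19}, the class must contain certain experts that map the mechanism's state and a discretized value to a bid. We need one expert for each kind of learner, described at the end of Section~\ref{sec:mech}.

\subsection{One-shot auctions}

Fix a small $\eta>0$. Choose a grid $Q=\{0=a_0<a_1<\dots<a_J\}$ with mesh at most $\eta/2$ and $\E(v-a_J)^+\le\eta/2$, whose positive points are not atoms of $F$. Let $\tv$ be $v$ rounded down to $Q$, let $f$ be its distribution, and let $A$ denote a sample from $f$. Delete the positive grid points of mass zero and renumber. A bid is \emph{truthful} if it equals $\tv$, and is a \emph{misreport} otherwise.

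Let $W_s$ be the expected maximum of $s$ samples from $f$, with $W_0=0$. It is nondecreasing and concave in $s$, so $w_s=W_s/s$ is nonincreasing. Let $R$ be the optimal one-shot revenue from $n$ buyers with distribution $f$. Rounding lowers the mean by at most $\eta$, and lowers each point of the revenue curve $q\mapsto qF^{-1}(1-q)$ by at most $\eta$. A buyer's expected payment in a truthful auction is an average of points on that curve. Hence
\begin{equation}\label{eq:round}
W_s\ge\Wel(s)-n\eta,\qquad R\ge\Mye(n)-n\eta.
\end{equation}

For a nondecreasing $x:Q\to[0,1]$ with $x(0)=0$, define the \emph{threshold payment} and the \emph{rent}
\[
P_x(a_g)=\sum_{1\le l\le g}a_l\big(x(a_l)-x(a_{l-1})\big),\qquad \rho(x)=\E[Ax(A)-P_x(A)].
\]
This is a lottery over posted prices in $Q$, so the truthful bid maximizes $vx(b)-P_x(b)$. Summation by parts gives $\rho(x)=\E[h(A)x(A)]$, where $h(a_g)=(a_{g+1}-a_g)\Pr(A>a_g)/f(a_g)$ for $0<g<J$ and $h(0)=h(a_J)=0$.

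For $\lambda\ge0$, iron the function $a-(1+\lambda)h(a)$ on $Q\setminus\{0\}$, and call the positive part of the result the \emph{score} $\varphi_\lambda$. Put $\varphi_\lambda(0)=0$. Myerson's ironing lemma~\cite{Mye81,Elk07} says that $\varphi_\lambda$ is nondecreasing and that every $x$ as above satisfies
\begin{equation}\label{eq:iron}
\E P_x(A)-\lambda\rho(x)\le\E[\varphi_\lambda(A)x(A)],
\end{equation}
with equality if $x$ is a function of $\varphi_\lambda$ that vanishes where $\varphi_\lambda$ does. Scores are at most $a_J$. Once $\lambda$ exceeds some $\lambda_0$, the function being ironed is negative below $a_J$, and so $\varphi_\lambda$ vanishes below $a_J$.

Myerson's auction allocates to the highest positive score $\varphi_0$. Throughout, ties are broken uniformly unless stated otherwise. With $n$ truthful buyers, each pays $R/n$ in expectation and has an expected rent that we call $U$. Note that $R/n+U\le w_n$.

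\section{Repeated Auction Mechanism}\label{sec:mech}

Given $\alpha,\beta\ge0$ with $\alpha+\beta\le1-\epsilon$, set
\[
\gamma=\alpha+\epsilon/4,\qquad r=\lceil20/\epsilon\rceil,\qquad K=r^2.
\]
We choose $\eta$ sufficiently small in terms of $F,n,\epsilon$. We then choose a sufficiently large multiple $L$ of $n!$. Neither depends on $T$.

Bids lie in $Q\cup\{\bot\}$. All buyers start as members. A member who bids $\bot$ \emph{quits}. She is \emph{suspended} from that round until the end of the next epoch, during which time she receives and pays nothing. After that she is an outsider forever. An outsider's bid $\bot$ is read as $0$.

Suppose that an epoch starts with $s$ members. We call their positions the \emph{member seats} for the whole epoch. The \emph{target rule} $y:Q^n\to[0,1]^n$ uses Myerson's allocation among all $n$ seats with probability $\gamma$. Otherwise it allocates to the highest bid among the member seats. On truthful bids it gives a member seat expected rounded value
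\[
V_s=\gamma(R/n+U)+(1-\gamma)w_s\le w_s.
\]
Define the dividend and the number of dividend rounds by
\[
G_s=K\gamma U+r(w_s+w_n),\qquad D_s=\lceil G_s/V_s\rceil,\qquad D_0=0.
\]
Since $r(1-\gamma)\ge2$, we have $D_s\le K$. For $s\ge1$ we also have
\begin{equation}\label{eq:D}
G_s\le D_sV_s\le G_s+w_s.
\end{equation}

\begin{algorithm}[ht]
\caption{One epoch, starting with $s$ members (repeated until round $T$)}\label{alg}
\begin{algorithmic}
\STATE Reset all audit accounts, ejections and multipliers
\STATE Run a \emph{dues round}: nothing is sold, and each member who does not quit pays $\eta$
\FOR{each of $L$ cycles}
\STATE Run $K-D_s$ \emph{sales rounds}, then $D_s$ \emph{dividend rounds}, then one \emph{raffle round}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Sales rounds: allocation.}
Let $I$ be the set of outsiders who have not been ejected by the audit described below. Each $j\in I$ has a multiplier $\lambda_j$, initially $0$. Put $c=\max_{j\in I}\varphi_{\lambda_j}(b_j)$, with $c=0$ if $I$ is empty. Members face the reserve
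\[
\pi=\min\{p\ge0:\E(A-p)^+\le rw_s\}.
\]
A member seat whose holder has quit bids $0$. A member seat with bid $a$ gets an independent \emph{rank}, uniform on $[\Pr(A<a),\Pr(A\le a)]$. Let $a(q)$ be the grid value that corresponds to rank $q$, with $a(0)=0$, and let
\[
z(q)=\big(a(q)\one[a(q)>\pi]-c\big)^+.
\]
If the highest rank $q$ has $z(q)>0$, its holder wins. Otherwise, if $c>0$, an outsider with score $c$ wins. Write $x_i=x_i(\cdot,b_{-i})$ for the winning probability of buyer $i$ as a function of her own bid. It is nondecreasing and vanishes at $0$.

\paragraph{Sales rounds: payments.}
Each $j\in I$ pays $P_{x_j}(b_j)$, and her multiplier is updated by
\[
\lambda_j\leftarrow\big(\lambda_j+(\rho(x_j)-\gamma U)/\sqrt L\big)^+.
\]
For members we define two rules. Let $B(q)=q^{-s}\int_0^qs\xi^{s-1}z(\xi)\,d\xi$, with $B(0)=0$.
\begin{itemize}
\item \emph{Shortfall rule.} If $q$ is the highest rank, every member seat is charged $(B(1)-B(q))/s$, and a winning member is charged $c+B(q)$ in addition. Let $p^{(1)}_i(b)$ be the expected charge over the ranks.
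\item \emph{Entry fee rule.} Let $p^{(2)}_i(b)=P_{x_i}(b_i)+\rho(x_i)$.
\end{itemize}
Member $i$ pays a convex combination of $p^{(1)}_i$ and $p^{(2)}_i$. The weights are chosen before the round by her own copy of the Hedge algorithm, which is never reset. For any sequence of bounded gains of two experts, Hedge's weighted total is at least the better expert's total minus $O(\sqrt T)$~\cite{FS97}. So on every trajectory her total charge in sales rounds as a member is at least
\begin{equation}\label{eq:hedge}
\max\Big(\sum_tp^{(1)}_{i,t},\ \sum_tp^{(2)}_{i,t}\Big)-O(\sqrt T).
\end{equation}
Ranks serve only to define probabilities and expected charges, so the mechanism is finite.

\paragraph{Dividend rounds.}
Here $I$ is the set of all buyers who are neither suspended nor ejected. The seller completes their bids to an \emph{effective profile} $\hat b\in Q^n$ with fresh samples from $f$, and allocates by $y(\hat b)$. An item won by a simulated bid is discarded. Outsiders in $I$ pay their threshold payments. Members pay nothing.

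\paragraph{Audits.}
Sales rounds and dividend rounds have separate audits. Each audit monitors a function $\Phi$ of the bids of $I$, with all other bids and samples held fixed. In a dividend round, $\Phi$ is the unit vector of $\mathbb R^{Q^n}$ indexed by $\hat b$. In a sales round,
\[
\Phi=\sum_{\text{member seats }i}p^{(1)}_i+\sum_{j\in I}\big(P_{x_j}(b_j)-\lambda_j\rho(x_j)\big).
\]
For $0\le j\le n$, let $\Phi^j$ be the expectation of $\Phi$ when the bids of the buyers in $I$ with index above $j$ are resampled from $f$. The account of each $j\in I$ is increased by $\Phi^j-\Phi^{j-1}$. Once its Euclidean norm exceeds $L^{2/3}$, she is \emph{ejected} from the later rounds of that kind in the epoch.

\paragraph{Raffle rounds.}
If $s=0$, nothing is sold. Otherwise the cycles are grouped into \emph{batches} of $\ell=\lceil\sqrt s\rceil$, and each member has one ticket per batch. Let $\chi:Q\to[0,1]$ be the nondecreasing fractional indicator of the top $1/\ell$ mass of $f$. A ticket holder who bids $a$ enters the raffle with probability $\chi(a)$, which uses up her ticket. With probability $w_s/w_\ell\le1$, a uniformly random entrant gets the item for free.

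\paragraph{Strict incentives.}
The outcomes described so far are \emph{nominal}. In every round, independently with probability $\eta$, the nominal allocation and payments are cancelled, although the state is updated as usual. The seller then picks a uniform buyer and a uniform price in $Q\setminus\{0\}$. He sells at that price if the buyer is an outsider whose bid is at least the price.

\paragraph{Experts.}
The \emph{truthful expert} always bids $\tv$. The \emph{greedy expert} does the same, except that as a member it bids $\bot$ in dues rounds and $a_J$ in dividend and raffle rounds. We assume that no-policy-regret learners compete with the truthful expert, and that no-regret learners compete with the greedy expert.

\section{Revenue Analysis: Main Result}

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$ and $\alpha,\beta\ge0$ satisfy $\alpha+\beta\le1-\epsilon$, and let $k_0=7\lceil20/\epsilon\rceil^3\lceil\sqrt n\rceil$. For every $F$ and every population of naive and sophisticated buyers, the expected per-round revenue of Algorithm~\ref{alg} is at least
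\[
\alpha\,\Mye(n)+\beta\,\Wel(\ns)-o(1).
\]
\end{theorem}

In the next two theorems $n\ge1$ is fixed and $\alpha,\beta\ge0$. A mechanism \emph{guarantees} an amount if its expected per-round revenue is at least that amount minus $o(1)$, for all undominated play.

\begin{theorem}\label{thm:frontier}
Suppose that for every $F$ some finite mechanism guarantees $\alpha\Mye(n)$ when all buyers are myopic, and guarantees $\beta\Wel(1)$ when one buyer is $T$-lookahead and the others are myopic. Then $\alpha+\beta\le1$.
\end{theorem}

Thus the tradeoff remains even if the seller asks only for the larger of the two terms in the benchmark.

\begin{theorem}\label{thm:lookahead}
Suppose that for every $F$ some finite mechanism guarantees $\beta\Wel(n)$ when all buyers are $k$-lookahead. Then $k\ge\sqrt{\beta n}$. If every round is a first price auction with reserves, which may be personalized, infinite and dependent on the history, then $k\ge\beta n/2$.
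\end{theorem}

We outline the proofs here and give them in full in the appendices.

\paragraph{General revenue and utility analysis (Appendix~\ref{app:general}).}
Lemma~\ref{lem:revenue} bounds the revenue of an epoch however the members bid. Lemma~\ref{lem:epoch} shows that a member can secure about $G_s$ per cycle and cannot get much more, while an outsider gets at most about $K\gamma U$. Lemma~\ref{lem:raffle} gives a member a gain of order $w_s$ in every batch.

\paragraph{Undominated strategies (Appendix~\ref{app:look}).}
Staying for one more round costs at most $rw_s$. The raffles repay this within $k_0$ rounds, and over longer windows the dividend exceeds an outsider's rent. So lookahead buyers stay. Myopic buyers quit at once and then bid truthfully.

\paragraph{Strategies of learners (Appendix~\ref{app:learn}).}
No-regret learners behave like myopic buyers in all but $o(T)$ rounds. A no-policy-regret learner may quit. However, summing the regret bounds of all such learners shows that their departures cost little revenue.

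\paragraph{Main result and optimality (Appendices~\ref{app:main} and~\ref{app:lower}).}
Theorem~\ref{thm:main} follows by summing over epochs. Both impossibility results use a distribution whose mean is far above its monopoly revenue. The key to Theorem~\ref{thm:lookahead} is that the utilities that the buyers can secure over $k$ rounds sum to at most $k^2\mu$, for any $n$.

\appendix

\section{General Revenue and Utility Analysis}\label{app:general}

The statements in this appendix hold for arbitrary strategies of the buyers, except where truthful bidding is specified. Statements about a round, batch or epoch hold conditionally on everything before it. Constants in $O(\cdot)$ may depend on $F,n,\epsilon,\eta$, but not on $L$ or $T$. We repeatedly use the fact that a buyer's current value is independent of the past and of the current opposing bids.

\subsection{Audits, payments and multipliers}

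\begin{lemma}\label{lem:audit}
In each epoch and for each of the two audits, the following hold.
\begin{enumerate}[label=(\alph*)]
\item On every trajectory, $\|\sum_t(\Phi_t-\Phi^0_t)\|=O(L^{2/3})$.
\item The probability that a given buyer is ejected without having misreported in the epoch is $O(L^{-1/3})$.
\end{enumerate}
Moreover, for every $b\in Q^n$,
\begin{equation}\label{eq:counts}
\E\,\#\{\text{dividend rounds with }\hat b=b\}=LD_s\prod_if(b_i)\pm O(L^{2/3}).
\end{equation}
\end{lemma}
\begin{proof}
If $\lambda_j>\lambda_0$, then $x_j$ vanishes below $a_J$, so $\rho(x_j)=0$ and $\lambda_j$ does not increase. Hence $\lambda_j\le\lambda_0+a_J$ always, and $\|\Phi\|=O(1)$.

The sum in (a) equals the sum of all accounts. Each account has norm at most $L^{2/3}+O(1)$, which proves (a).

For (b), consider in each round the increment that the buyer would receive by bidding truthfully. These increments are bounded martingale differences, and there are at most $LK$ of them. By Doob's inequality, some partial sum has norm above $L^{2/3}$ with probability $O(L/L^{4/3})$. Until she misreports, the partial sums equal her account.

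In a dividend round, averaging $\Phi^0$ over the seller's samples gives the vector $(\prod_if(b_i))_b$, whatever $I$ is. So~\eqref{eq:counts} follows from (a).
\end{proof}

\begin{lemma}\label{lem:pay}
Consider a sales round with $s\ge1$. Let $M$ be the maximum of $s$ fresh samples from $f$, and let $\hat M=M\one[M>\pi]$.
\begin{enumerate}[label=(\alph*)]
\item Both rules charge between $0$ and $2a_J$, and both charge at most $rw_s$ for the bid $0$.
\item For every member $i$ and every $b_{-i}$, we have $\E p^{(1)}_i(A,b_{-i})=\E p^{(2)}_i(A,b_{-i})=\E[Ax_i(A)]$.
\item For every bid profile, $\sum_ip^{(1)}_i=\E_M(\hat M-c)^++c\Pr(\text{a member wins})$.
\item $\E[M-\hat M]\le W_s/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The quantity $B(q)$ is the expectation of $z$ at the highest of $s$ independent uniform points of $[0,q]$. So $B$ is nondecreasing, it vanishes where $z$ does, and $B(1)=\E_M(\hat M-c)^+\le W_s$. This gives (c), and (a) for the shortfall rule. Since $x_i$ vanishes on $[0,\pi]$, we have $P_{x_i}\ge\pi x_i$. Therefore $0\le\rho(x_i)\le\E(A-\pi)^+\le rw_s$, which gives (a) for the entry fee rule.

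Part (b) holds for $p^{(2)}$ by definition. For $p^{(1)}$, condition on the highest opposing rank $q$, with $q=0$ if $s=1$. The rank of a bid drawn from $f$ is uniform on $[0,1]$. Apart from the term $c$, the expected charge is
\[
\Pi(q)=\int_q^1B+\frac1s\Big(B(1)-qB(q)-\int_q^1B\Big).
\]
The function $\Pi$ is continuous and $\Pi(1)=0$. Outside finitely many points we have $qB'=s(z-B)$, and so $\Pi'=-B-qB'/s=-z$. Hence $\Pi(q)=\int_q^1z$. Adding $c$ whenever she wins gives $\int_q^1a(\xi)\one[z(\xi)>0]\,d\xi$, which is the expected rounded value that she receives.

Part (d) is trivial if $\pi=0$. Otherwise $\E(A-\pi)^+=rw_s$. Put $\theta=\Pr(A>\pi)>0$. Considering the first sample above $\pi$ gives $W_s\ge\Pr(M>\pi)\,rw_s/\theta$. Also $\Pr(M\le\pi)=(1-\theta)^s\le1/(1+s\theta)$. Together these give $s\theta/(1+s\theta)\le s\theta/r$, so $\Pr(M\le\pi)\le1/r$. Finally, $\E[M\mid M\le\pi]\le W_s$ whenever that event has positive probability.
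\end{proof}

\begin{lemma}\label{lem:mult}
Let $\rho_t$ and $\lambda_t$ be an outsider's rent and multiplier in the sales rounds of an epoch in which she belongs to $I$. On every trajectory,
\[
\sum_t(\rho_t-\gamma U)\le O(\sqrt L)\qquad\text{and}\qquad\sum_t\lambda_t(\rho_t-\gamma U)\ge-O(\sqrt L).
\]
\end{lemma}
\begin{proof}
Let $d_t=(\rho_t-\gamma U)/\sqrt L$. For the first bound, sum $\lambda_{t+1}\ge\lambda_t+d_t$ and use $\lambda\le\lambda_0+a_J$. For the second, sum $\lambda_{t+1}^2\le\lambda_t^2+2\lambda_td_t+a_J^2/L$ over at most $LK$ rounds, and recall that the multiplier starts at $0$.
\end{proof}

\subsection{Revenue analysis}

\begin{lemma}\label{lem:revenue}
Suppose that a complete epoch starts with $s$ members, and let $N$ be a set of outsiders. Let $\mathcal B$ be the event that during the epoch a member quits or a buyer in $N$ misreports. If members' payments in sales rounds are evaluated by $p^{(1)}$, the expected nominal revenue of the epoch is at least
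\[
LK\Big(\gamma R\,\frac{s+|N|}n+\Big(1-\gamma-\frac4r\Big)W_s\Big)-O(L)\Pr(\mathcal B)-O(L^{2/3}).
\]
\end{lemma}
\begin{proof}
When $s=0$, all terms below that concern members are read as zero. Consider a sales round, and resample the bids of $I$. Each $x_j$ is a function of $j$'s score and vanishes with it, so~\eqref{eq:iron} holds with equality. The outsiders thus contribute $\E[c\,\one[\text{no member wins}]]$ to $\Phi^0$. By Lemma~\ref{lem:pay}(c) and (d), whatever the members bid,
\[
\Phi^0=\E\max(\hat M,c)\ge\E\max(M,c)-W_s/r.
\]
Now run the target rule on $n$ independent samples. Count the winner's value if it is a member seat, its score if it is in $I$, and zero otherwise. This count is at most $\max(M,c)$. So~\eqref{eq:iron} gives
\[
\Phi^0\ge sV_s-W_s/r+\sum_{j\in I}\gamma(R/n-\lambda_jU).
\]
If no member has quit, the revenue of the round is $\Phi+\sum_{j\in I}\lambda_j\rho(x_j)$. Let $\mathcal G$ be the event that no member quits and no buyer in $N$ is ejected by either audit. By Lemmas~\ref{lem:audit}(a) and~\ref{lem:mult}, on $\mathcal G$ the sales rounds yield at least
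\[
L(K-D_s)\big(sV_s-W_s/r+|N|\gamma R/n\big)-O(L^{2/3}).
\]
By~\eqref{eq:counts}, the threshold payments of the seats in $N$ at the effective profiles have expected total at least $LD_s|N|\gamma R/n-O(L^{2/3})$. On $\mathcal G$ they are all collected. By Lemma~\ref{lem:audit}(b), $\mathcal G$ fails with probability at most $\Pr(\mathcal B)+O(L^{-1/3})$, and its failure costs $O(L)$. To finish, add the two contributions and use~\eqref{eq:D}:
\begin{align*}
(K-D_s)(sV_s-W_s/r)&\ge KsV_s-sK\gamma U-(3r+1)W_s\\
&\ge K\big(\gamma Rs/n+(1-\gamma-4/r)W_s\big).\qedhere
\end{align*}
\end{proof}

\subsection{Utility analysis}

\begin{lemma}\label{lem:sales}
In a sales round, truthful bidding gives a member expected utility between $0$ and $\eta$. Over all the sales rounds that she begins as a member, her expected utility exceeds that of truthful bids in the same rounds, on the same histories, by at most $O(\sqrt T)$.
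\end{lemma}
\begin{proof}
A member's expected utility is $1-\eta$ times her nominal utility, so we consider the latter. By Lemma~\ref{lem:pay}(b), truthful bidding yields $\E[(v-\tv)x_i(\tv)]\in[0,\eta]$ under either rule. It yields the same under any mixture fixed before the round.

By~\eqref{eq:hedge}, evaluating her actual bids by $p^{(2)}$ lowers her total utility by at most $O(\sqrt T)$. Under $p^{(2)}$ the truthful bid is the best bid in $Q$. The bid $\bot$ beats it by at most $\rho(x_i)\le a_J$, and is used at most once.
\end{proof}

\begin{lemma}\label{lem:raffle}
The expected rounded value that a member nominally wins in the raffles of a complete batch is at most $\ell w_s$. It is at least $w_s/6$ if she bids truthfully.
\end{lemma}
\begin{proof}
She enters at most once, and her rounded value at that time is at most the maximum of $\ell$ samples. So she gains at most $(w_s/w_\ell)W_\ell=\ell w_s$.

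Suppose that she bids truthfully. If $s=1$ she wins the raffle for sure, so assume $s\ge2$. While she holds her ticket she enters with probability $1/\ell$, independently of the past and of the other entrants. Also $\E[A\chi(A)]\ge w_\ell$, because a given one of $\ell$ samples is the highest with probability $1/\ell$.

Let $c_g$ be the number of other entrants in the $g$th raffle, so that $\sum_gc_g\le s-1$. Let $\E^*$ denote expectation conditional on her never entering in this batch. Her entry probability is constant, so $c_g$ has the same law under this condition as it has given that she did not enter before raffle $g$. By the Cauchy--Schwarz inequality, her gain is at least
\[
\frac{w_s}{w_\ell}\sum_{g=1}^\ell\Big(1-\frac1\ell\Big)^{g-1}w_\ell\,\E^*\frac1{1+c_g}\ \ge\ \frac{w_s}e\cdot\frac{\ell^2}{\ell+s-1}\ \ge\ \frac{w_s}{2e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:epoch}
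Suppose that an epoch starts with $s$ members.
\begin{enumerate}[label=(\alph*)]
\item A truthful member has nonnegative expected utility in every round except the dues round. Her expected utility over the complete epoch is at least $L(G_s-w_n)$.
\item A buyer who starts the epoch as a member gains at most $L(G_s+3w_s-K\eta)$ in expectation outside its sales rounds.
\item Any other buyer gains at most $L(K\gamma U+w_n)$ in expectation over any initial segment of the epoch.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute nominal utilities with rounded values and ignore the dues. Cancellation, rounding and dues change the bounds below by at most $C\eta L$, where $C$ depends only on $\mu$ and $r$. Since $w_n\ge(\mu-\eta)/n$, we can choose $\eta$ and then $L$ so that these errors, together with $LK\eta$ and the $O(L^{2/3})$ terms, total at most $Lw_n\le Lw_s$.

(a) The first claim follows from Lemma~\ref{lem:sales}, since dividends and raffles are free. Unless she is ejected, her effective bids are her rounded values. By~\eqref{eq:counts} and Lemma~\ref{lem:audit}(b), the dividend rounds therefore give her at least $LD_sV_s-O(L^{2/3})$. Now apply~\eqref{eq:D}.

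(b) In the dividend rounds she gains at most $\E\sum_t\tv_{i,t}\,y_i(\hat b_t)$. Fix $b_{-i}$ and $a,a'\in Q$. Consider the expected number of dividend rounds in which
\[
\hat b_{-i}=b_{-i},\qquad\tv_i\ge a,\qquad\hat b_i\ge a'.
\]
Drop whichever of the last two conditions has the lower threshold. By~\eqref{eq:counts} and the independence of $\tv_i$ from $\hat b_{-i}$, the number is at most
\[
LD_s\Pr\big(A\ge\max(a,a')\big)\prod_{j\ne i}f(b_j)+O(L^{2/3}).
\]
The main term is exactly the expected count when all seats bid truthfully. Both $\tv_i$ and $y_i(\cdot,b_{-i})$ are nonnegative combinations of such threshold indicators. So she gains at most $LD_sV_s+O(L^{2/3})\le L(G_s+w_s)+O(L^{2/3})$. By Lemma~\ref{lem:raffle}, the raffles add at most $Lw_s$.

(c) A suspended buyer gains nothing. In each round an outsider gains at most the rent of the allocation function offered to her. Rents are nonnegative, so it suffices to bound their sum over the complete epoch. The sales rounds contribute at most $L(K-D_s)\gamma U+O(\sqrt L)$ by Lemma~\ref{lem:mult}. The dividend rounds contribute at most $LD_s\gamma U+O(L^{2/3})$ in expectation by~\eqref{eq:counts}.
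\end{proof}

\section{Undominated Strategies of Lookahead and Myopic Buyers}\label{app:look}

\begin{lemma}\label{lem:stay}
A $k$-lookahead buyer with $k\ge k_0$ does not quit in any round $t\le T-k_0$.
\end{lemma}
\begin{proof}
Take a plan that, for some value, quits in round $t$ with positive probability. Modify it only on the event that it quits in round $t$: bid $0$ instead, and bid truthfully afterwards. We show that on this event the modification is strictly better against all opponents' strategies. The plan is then dominated.

Suppose that the current epoch started with $s$ members, and that the lookahead window ends $d\ge0$ epochs later. By Lemma~\ref{lem:pay}(a) and $\eta\le w_n$, the bid $0$ nominally costs at most $rw_s$. Later epochs start with $s'\le s$ members, so $w_{s'}\ge w_s$.

\emph{Case $d\le1$.} Quitting yields $0$, because the suspension covers the window. A batch, together with a dues round that may precede it, has at most $(K+2)\lceil\sqrt n\rceil$ rounds. Since $7r^3\ge(6r+14)(K+2)$, the window contains at least $6r+12$ complete batches after round $t$. It contains at most one later dues round. By Lemmas~\ref{lem:raffle} and~\ref{lem:epoch}(a), staying yields at least
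\[
(1-\eta)\big((r+2)w_s-rw_s-\eta\big)>0.
\]

\emph{Case $d\ge2$.} A quitter is an outsider in only $d-1$ epochs that meet the window. By Lemma~\ref{lem:epoch}(c) she gains at most $(d-1)L(K\gamma U+w_n)$. The window also contains $d-1$ complete epochs after the current one. By Lemma~\ref{lem:epoch}(a), staying yields at least
\[
(d-1)L\big(K\gamma U+rw_s+(r-1)w_n\big)-rw_s-\eta,
\]
which is larger.
\end{proof}

Let $\mathrm{dist}(v)$ be the distance from $v$ to $Q\setminus\{0\}$. It is positive almost surely.

\begin{lemma}\label{lem:myopic}
An outsider who misreports loses at least $\eta\,\mathrm{dist}(v)/(nJ)$ in the current round, compared with the truthful bid. A myopic buyer quits in round $1$, and almost surely bids truthfully as an outsider.
\end{lemma}
\begin{proof}
For an outsider, the truthful bid is optimal in the nominal auction and at every posted price. A bid $b<\tv$ forgoes $v-\tv$ when the price is $\tv$. A bid $b>\tv$ loses $b-v$ when the price is $b$. Each price is offered to her with probability $\eta/(nJ)$. This proves the first claim, and shows that misreporting is dominated for a myopic outsider whenever $\mathrm{dist}(v)>0$. In round $1$, quitting yields $0$ and every other bid yields $-(1-\eta)\eta$.
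\end{proof}

\section{Strategies of Learning Buyers}\label{app:learn}

From now on $\eta$ and $L$ are fixed and $T\to\infty$.

\begin{lemma}\label{lem:noregret}
Against any opponents, a no-regret learner is an outsider in all but $o(T)$ rounds in expectation. Her expected number of misreports as an outsider is $o(T)$.
\end{lemma}
\begin{proof}
We split her regret against the greedy expert by type of round. The sales rounds that she begins as a member contribute at least $-O(\sqrt T)$, by Lemma~\ref{lem:sales}. Her dividend and raffle rounds as a member contribute at least $0$, since the item is free and her winning probability is nondecreasing in her bid. Each dues round in which she stays contributes $(1-\eta)\eta$. Rounds that she begins suspended contribute $0$. Lemma~\ref{lem:myopic} covers her rounds as an outsider.

Let $X$ be the number of dues rounds in which she stays, and let $\mathcal M$ be the set of rounds in which she misreports as an outsider. We have shown that
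\[
(1-\eta)\eta\,\E X+\frac\eta{nJ}\,\E\sum_{t\in\mathcal M}\mathrm{dist}(v_t)\le o(T).
\]
She is an outsider after $X+2$ epochs, which proves the first claim. For every $\delta>0$ we also get $\E|\mathcal M|\le o(T)/\delta+T\Pr(\mathrm{dist}(v)<\delta)$. The last probability tends to $0$ with $\delta$, which proves the second claim.
\end{proof}

Call a complete epoch \emph{regular} if, at its start, all sophisticated lookahead buyers are members and all naive buyers are outsiders. By Lemmas~\ref{lem:stay}--\ref{lem:noregret}, the expected number of other epochs is $o(T)$.

Write $s_0=\ns$. Let $j_e$ be the number of no-policy-regret learners who have quit before epoch $e$, so that a regular epoch starts with $s_0-j_e$ members. Let $\bar\jmath$ and $\bar W$ be the averages of $\E j_e$ and $\E W_{s_0-j_e}$ over the complete epochs.

\begin{lemma}\label{lem:policy}
We have $\bar W\ge(1-4/r)W_{s_0}-o(1)$ and $\bar\jmath\,w_n\le(5/r)W_{s_0}+o(1)$.
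\end{lemma}
\begin{proof}
Let $d$ be the number of no-policy-regret learners. The claim is trivial if $d=0$. Put $u=K\gamma U+rw_n$.

Suppose that one learner switches to the truthful expert. Lemmas~\ref{lem:myopic} and~\ref{lem:noregret} still apply to the naive buyers. So in expectation all but $o(T)$ epochs of the counterfactual play start with at most $s_0$ members. By Lemma~\ref{lem:epoch}(a), the expert earns at least $u+(r-1)w_{s_0}-o(1)$ per cycle. Having no policy regret, each learner earns at least this much in the actual play.

Now consider a regular epoch of the actual play, with $j=j_e$ and $s=s_0-j$. By Lemma~\ref{lem:sales}, we may credit each member with $\eta$ per sales round, at a total error of $O(\sqrt T)$. By Lemma~\ref{lem:epoch}(b) and (c), the learners together then earn, per cycle, at most
\[
(d-j)(G_s+3w_s)+j(K\gamma U+w_n)\le du+(r+3)\frac d{s_0}W_s-(r-1)jw_n.
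\]
Here we used $(d-j)/(s_0-j)\le d/s_0$. If $j=d$, the first term on the left is absent and the bound still holds. Averaging over epochs and comparing with the lower bound gives
\[
(r-1)\,\bar\jmath\,w_n\le\frac d{s_0}\big((r+3)\bar W-(r-1)W_{s_0}\big)+o(1).
\]
The left side is nonnegative, which gives the first claim. The right side is at most $4W_{s_0}+o(1)$, which gives the second.
\end{proof}

\section{Proof of the Main Result}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:revenue} to every regular epoch, with $N$ the set of naive buyers. There are at most $n$ quits in total. So by Lemmas~\ref{lem:myopic} and~\ref{lem:noregret}, the event $\mathcal B$ occurs in $o(T)$ regular epochs in expectation. The other epochs have nonnegative revenue. By~\eqref{eq:hedge}, evaluating members' payments by $p^{(1)}$ overstates the nominal revenue by at most $O(\sqrt T)$.

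In a regular epoch $s+|N|=n-j_e$, and $\gamma R/n\le w_n$. Up to errors of $O(L^{-1/3})+o(1)$, the expected nominal revenue per epoch, divided by $LK$, is therefore at least
\[
\gamma R-\bar\jmath\,w_n+\Big(1-\gamma-\frac4r\Big)\bar W\ \ge\ \gamma R+\Big(1-\gamma-\frac{13}r\Big)W_{s_0}-o(1).
\]
The inequality is Lemma~\ref{lem:policy}. We have $1-\gamma\ge\beta+3\epsilon/4\ge\beta+15/r$. A cycle has $K+1$ rounds, and dividing by $K+1$ instead of $K$ lowers each coefficient by at most $1/r^2$. This leaves at least
\[
(\alpha+\epsilon/5)R+\beta W_{s_0}.
\]
The remaining losses come from cancellation, from the rounding in~\eqref{eq:round}, from the dues round and from the $O(L^{-1/3})$ term. For $\eta$ small and then $L$ large, they total at most $\epsilon\Mye(n)/(5n)$. The extra $\epsilon/5$ absorbs them.
\end{proof}

\begin{remark}
As in~\cite{ABMS19}, buyers with $0<k<k_0$ are neither naive nor sophisticated. If there are no policy-regret learners, the proof tolerates $m<n$ buyers with arbitrary behavior, including these. In a regular epoch we then have $s\ge\ns$ and $s+|N|\ge n-m$, so the revenue is at least $\alpha(1-m/n)\Mye(n)+\beta\Wel(\ns)-o(1)$.
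\end{remark}

\section{Proofs of the Impossibility Results}\label{app:lower}

\subsection{The hard distribution}

A \emph{menu} is a finite set of pairs consisting of a winning probability and a nonnegative payment, at least one of which has payment zero.

\begin{lemma}\label{lem:hard}
For every $\delta\in(0,1)$ there are a finitely supported $F$ and a number $0<\tau\le\delta\mu$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If a buyer chooses optimally from a menu after seeing her value, then her expected payment $P$ is at most $\tau$, and her expected utility is at least $\mu(P/\tau-\delta)$.
\item $(1-\delta)n\tau\le\Mye(n)\le n\tau$, and $\Wel(n)\ge(1-\delta)n\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in\{0,1,2,4,\dots,2^m\}$ satisfy $\Pr(v\ge2^g)=\tau(\theta/2)^g$ for $0\le g\le m$, where $\theta<1$. Put $C=\theta/(2-2\theta)$. The price $2^g$ has revenue $\tau\theta^g$ and leaves the buyer
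\[
\E(v-2^g)^+=\frac\tau2\sum_{l=g+1}^m\theta^l=C\tau(\theta^g-\theta^m).
\]
In particular $\mu=\tau+C\tau(1-\theta^m)$. Choose $\theta$ near $1$ and then $m$ large, so that $\theta^m\le\delta/2$ and $\tau/\mu\le\delta/2$. Finally take $\tau\le\delta/n$. Since $C\tau\ge\mu-\tau$, the buyer's utility is at least $\mu(\theta^g-\delta)$.

This proves (a) for the prices $2^g$. Any other price either has zero revenue, or has less revenue and more utility than the next larger $2^g$. So (a) holds for all posted prices.

For a general menu, the optimal utility at value $v$ is convex in $v$, vanishes at $0$, and has slopes in $[0,1]$. It therefore equals $\E_p(v-p)^+$ for some random price $p\in[0,\infty]$. An optimal choice at $v$ wins with probability at most $\Pr(p\le v)$, so it pays at most $\E_p[p\one[p\le v]]$. Part (a) follows by averaging over $p$.

For (b), the monopoly revenue is $\tau$, so $\Mye(n)\le n\tau$. For the lower bounds, consider the events that exactly one value is positive. Posting the price $1$ earns at least $n\tau(1-\tau)^{n-1}$, and $\Wel(n)\ge n\mu(1-\tau)^{n-1}$.
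\end{proof}

We fix this $F$ and a finite mechanism. From one buyer's point of view, any strategies of her opponents amount to a mixture of finitely many deterministic maps from public histories to opposing bids. Call a belief \emph{full} if it gives positive probability to each such map. A belief is full if it gives positive weight to the opponents bidding uniformly at random throughout. A plan that is optimal at every value against a full belief is undominated, since a dominating plan would do strictly better against that belief.

\subsection{The revenue tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:frontier}]
We construct undominated strategies from an auxiliary finite game. In world $0$, which has probability $\nu_0=1-\sqrt\delta$, all buyers are myopic. In world $i\in[n]$, which has probability $\nu_i=\sqrt\delta/n$, only buyer $i$ is $T$-lookahead. Let $\zeta>0$ be small. There are two kinds of players.
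\begin{itemize}
\item Player $(j,t)$ bids for buyer $j$ in round $t$, in every world other than $j$. She sees only the public history and $v_{j,t}$. Her payoff is the expectation of the round's utility times $\one[\text{world}\ne j]$, plus $\zeta$ times her expected utility at a uniformly random history against uniformly random bids.
\item Player $i$ bids for buyer $i$ throughout world $i$. Her payoff is her expected per-round utility in that world, plus $\zeta$ times her expected per-round utility against uniformly random bids.
\end{itemize}
Take a mixed Nash equilibrium. At every history that can occur, each player's plan is optimal against a full belief. So play is undominated in every world.

Let $P^w_j$ and $U^w_j$ be the expected per-round payment and utility of buyer $j$ in world $w$. We omit terms that vanish as $\zeta\to0$ with $T$ fixed. For each value, player $(j,t)$ picks a map from histories to bids, and this is a choice from a menu. Applying Lemma~\ref{lem:hard}(a) and averaging over $t$ gives
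\[
\sum_{w\ne j}\nu_wP^w_j\le\tau,\qquad\sum_{w\ne j}\nu_wU^w_j\ge\mu\big(\nu_0P^0_j/\tau-\delta\big).
\]
Since $U^w_j\le\mu$, the second inequality gives $U^0_j\ge\mu(P^0_j/\tau-O(\sqrt\delta))$. In this proof the constants in $O(\cdot)$ depend only on $n$ and $\alpha$.

By the guarantee in world $0$, some buyer $i$ has $P^0_i\ge\alpha(1-\delta)\tau-o(1)$. Player $i$ can imitate the players $(i,t)$, which reproduces world $0$. Hence $U^i_i\ge U^0_i$, and
\[
P^i_i\le\mu-U^i_i\le\mu\big(1-\alpha+O(\sqrt\delta)\big)+o(1).
\]
Every other buyer has $P^i_j\le\tau/\nu_i\le n\sqrt\delta\,\mu$. Since $\Wel(1)=\mu$, the guarantee in world $i$ forces $\beta\le1-\alpha+O(\sqrt\delta)$. Let $\delta\to0$.
\end{proof}

\subsection{The lookahead}

\begin{proof}[Proof of Theorem~\ref{thm:lookahead}]
\emph{Utility that can be secured.} Let $H$ be a history after round $t$, and let $k'=\min(k,T-t)$. Consider the finite zero-sum game in which buyer $i$ maximizes her expected utility over the next $k'$ rounds, against an adversary who controls all opposing bids. Let $\Gamma_i(H)\ge0$ be its value, and let $\sigma_i$ be a maximin strategy. We claim that
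\begin{equation}\label{eq:secure}
\sum_i\Gamma_i(H)\le k^2\mu.
\end{equation}
This is trivial if $k'=0$. Otherwise, let each buyer $i$ independently pick a uniform round $t_i$ among the next $k'$, and run $\sigma_i$ on artificial values. In round $t_i$ her value is drawn from the size-biased distribution $v\,dF(v)/\mu$. In the other rounds it is drawn from $F$. Write $\Pr^*$ for probabilities in this experiment.

The behavior of the other buyers in the experiment is available to the adversary. Against it, with her true values and because payments are nonnegative,
\[
\Gamma_i(H)\le\sum_{t'}\E[v_{i,t'}x_{i,t'}]=\mu\sum_{t'}{\Pr}^*(x_{i,t'}=1\mid t_i=t')=k'\mu\,{\Pr}^*(x_{i,t_i}=1).
\]
Only $k'$ items are offered, so the last probabilities sum over $i$ to at most $k'$. This proves~\eqref{eq:secure}.

\emph{General mechanisms.} Fix the history before round $t$. Let $\kappa$ be a profile of maps from current values to mixed bids. Give buyer $i$ the following full belief. With probability $1-\zeta$, the others bid by $\kappa$ now, and afterwards follow the adversary's optimal mixture at the resulting history $H$. With probability $\zeta$, they bid uniformly at random throughout.

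Her best lookahead utility for a given value and current bid is continuous in $(\kappa,\zeta)$. By Kakutani's theorem, some profile $\kappa^\zeta$ uses only optimal bids. These are first bids of undominated plans.

As $\zeta\to0$, every limit point of $\kappa^\zeta$ is a Bayes--Nash equilibrium of the one-shot auction with the same allocation and with net payments $p_i-\Gamma_i(H)$. The bid $\bot$ makes this equilibrium interim individually rational. Its expected net revenue is therefore at most $\Mye(n)\le n\delta\mu$. By~\eqref{eq:secure}, for small $\zeta$ the round earns at most $k^2\mu+2n\delta\mu$ in expectation. Using such bids at every history gives $\beta(1-\delta)n\le k^2+2n\delta$. Let $\delta\to0$.

\emph{First price auctions.} Here bids are nonnegative numbers and $\bot=0$. The highest bid that meets its own reserve wins and is paid. Let each buyer respond optimally to the full belief that the others always bid $0$ with probability $1-\zeta$, and bid uniformly at random otherwise. After any current bid, her optimal expected continuation utility lies in $[0,k\mu]$.

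Let $r_i$ be the smallest positive bid that meets her reserve. If there is none, or if she bids below it, she pays nothing. Put $\Delta=(k+\delta)\mu$. For small $\zeta$, comparison with the bids $0$ and $r_i$ shows that an optimal bid $b\ge r_i$ satisfies $b\le\min(v_i,r_i)+\Delta$. So the revenue of the round is at most
\[
2\Delta+\sum_i(r_i-\Delta)^+\,\one[v_i\ge r_i-\Delta].
\]
Its expectation is at most $2\Delta+n\tau$. Hence $\beta(1-\delta)n\le2k+(n+2)\delta$. Let $\delta\to0$.
\end{proof}

\end{document}
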